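\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{benchmark}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\lW}{\underline W}
\newcommand{\uW}{\overline W}
\newcommand{\CI}{\overline W^{CI}}
\newcommand{\lCI}{\underline W^{CI}}
\newcommand{\lS}{\underline S}
\newcommand{\uS}{\overline S}
\newcommand{\lr}{\underline\rho}

\title{The Range of Reputation Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vong (2026) shows that slight changes in an audience's model of a commitment type can remove or restore a patient player's reputation gains. I show that they can select the size of the gain. In generic games with identified actions and a strict stage Nash equilibrium, each payoff between the complete-information benchmark and the mixed Stackelberg payoff is the patient limit of all equilibrium payoffs for a dense set of models. A generic model produces every one of these payoffs along some sequence of discount factors, and no model produces more. These conclusions hold among stationary models. They also hold when the number of signals that a perturbation may alter grows arbitrarily slowly with the horizon, and they fail when that number is bounded. Finally, a commitment type can hold every equilibrium payoff strictly below the complete-information benchmark.
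\end{abstract}

\section{Introduction}

How much is a reputation worth? In the model of Fudenberg and Levine (1989, 1992), a patient player who might be committed to an action earns, in every equilibrium, nearly what that commitment would earn him. The bound presumes that his audience knows which signals commitment produces.

Vong (2026) lets the audience attach an arbitrary subjective signal process to the commitment type, and treats two processes as close when they nearly agree over a long but fixed horizon. That paper proves that the processes destroying reputation gains are dense, that those preserving the Fudenberg--Levine bound are dense, and that a generic process alternates between the two regimes as the discount factor rises. These are one-sided bounds, and they leave two questions. Which payoffs actually occur? And is the fragility an artifact of a topology that ignores long horizons?

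My main result is a selection theorem. Call a game regular if each best response of the short-lived player to a mixed action is her unique best response to some mixed action; this is a generic property. In a regular game, every payoff $w$ in an explicit interval is the patient limit of \emph{all} equilibrium payoffs for a dense set of subjective processes (Theorem~\ref{thm:selection}). The top of the interval is the mixed Stackelberg payoff, which no process can exceed. The bottom is the larger of the complete-information benchmark and the lowest pure commitment payoff. It equals the benchmark if, for instance, signals identify actions and the stage game has a strict Nash equilibrium. Moreover, a single generic process runs through the entire interval as the discount factor approaches one (Theorem~\ref{thm:generic}).

Long horizons offer no protection. Both theorems hold when closeness requires that, with high probability, two processes differ at only a small multiple of $\varphi(T)$ of the first $T$ dates, for every $T$. Here $\varphi$ may tend to infinity as slowly as one likes. They also hold within the stationary processes. The condition on $\varphi$ is exact: if $\varphi$ is bounded, a generic process secures the Stackelberg payoff (Theorem~\ref{thm:tv}). In games that are not regular I still obtain Vong's density and genericity conclusions in all these finer spaces, with the payoff of the given commitment action replaced by the best commitment payoff over all mixed actions.

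The difficulty in selection is the upper bound. A normal type who can imitate a process worth $w$ might earn more by doing something else. I assign a price to each signal so that, whenever the audience responds correctly to his action, his payoff is at most the expected price. The subjective process treats an average price above $w$ as overwhelming evidence against commitment. He can spend this budget exactly, and overspending costs him his reputation.

One might conjecture that the complete-information benchmark is also a floor for the best equilibrium. It is not, even under correct specification (Theorem~\ref{thm:loss}). I do not determine the lowest selectable payoff in every game. In particular, when all pure commitment payoffs exceed the benchmark, I locate payoffs just above the benchmark only up to the width of the complete-information payoff set (Proposition~\ref{prop:lottery}).

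\paragraph{Related literature.} The closest work is Vong (2026). I use its model and two of its lemmas, stated in Appendix~\ref{app:prelim}. The ideas of falsifying a process, mixing in a grain of truth, and combining density with semicontinuity in a Baire argument also come from that paper. Weinstein and Yildiz (2007, 2013) select outcomes and repeated-game payoffs by perturbing belief hierarchies about payoffs. Wolitzky (2011) obtains a wide range of equilibrium payoffs by modifying the prior over behavioral types in a game with contracts between long-lived players. Here only the signal process of one type changes, and the conclusion concerns all equilibria.

My merging estimates follow Fudenberg and Levine (1992), Kalai and Lehrer (1993), Sorin (1999), and Gossner (2011), and use the martingale of Kakutani (1948). The price budget resembles the reviews of Radner (1985) and the quotas of Jackson and Sonnenschein (2007), and the prices support a concave envelope of the kind used by Aumann and Maschler (1995). Miller and Sanchirico (1997) show that merging itself fails generically. Ely and V\"alim\"aki (2003) and Ely, Fudenberg, and Levine (2008) obtain harmful reputations in games where short-lived players can stop the flow of information by staying out. In Theorem~\ref{thm:loss} they have no influence on the signals.

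\section{Motivating example}\label{sec:example}

Take the product-choice game used by Cripps, Mailath, and Samuelson (2004) and Vong (2026):
\[
\begin{array}{c|cc} & b_h & b_l\\ \hline a_h & 2,3 & 0,2\\ a_l & 3,0 & 1,1\end{array}
\]
A firm picks a row and a consumer picks a column. The good signal $y_h$ has probability $3/4$ after high effort $a_h$ and $1/4$ after low effort $a_l$; otherwise the signal is $y_l$. A consumer is willing to choose $b_h$ when she expects $y_h$ with probability at least $1/2$. Under complete information a patient firm earns at most $3/2$. Commitment to $a_h$ is worth $2$, and commitment to $a_h$ with probability just above one half is worth almost $5/2$.

Vong's results give processes under which a patient firm earns at most $3/2$ and others under which it earns at least $2$. Now fix any $w\in[3/2,5/2]$. If $y_h$ has probability $x$ and the consumer responds correctly, the firm's payoff is at most $6x-1/2$. Equality holds at low effort, where $x=1/4$, and at the even mixture met by $b_h$, where $x=1/2$. Suppose consumers believe that a committed firm alternates between approximately these two behaviors, and that its long-run share of good signals essentially never exceeds $(2w+1)/12$. The firm earns about $w$ by conforming. It cannot earn more while respecting the limit on good signals, and breaking the limit leaves it at most $3/2$. Every equilibrium therefore pays about $w$.

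The rest of the paper makes this argument exact, for general games and arbitrarily near any given belief.

\section{Model}\label{sec:model}

The model is that of Vong (2026). At each date $t=0,1,\dots$, player 1, who has discount factor $\delta\in(0,1)$, meets a new player 2. They simultaneously choose $a_t\in A$ and $b_t\in B$, and a public signal $y_t\in Y$ is drawn from $\rho(\cdot\mid a_t)$. The sets $A,B,Y$ are finite with at least two elements each, and $\lr:=\min_{a,y}\rho(y\mid a)>0$. Player 1 receives $u(a_t,b_t)$ and player 2 receives $\tilde v(b_t,y_t)$. Write $\rho_\alpha$ for the signal distribution under $\alpha\in\Delta(A)$, and $\BR(q)\subseteq\Delta(B)$ for player 2's best responses to a prediction $q\in\Delta(Y)$. Strategies depend on the public history $h_t=(y_0,\dots,y_{t-1})$.

A \emph{process} is a probability measure $F$ on $H:=Y^\infty$. Its marginal on $Y^T$ is $F_T$, and it has \emph{full support} if every $F_T$ does. Let $P^\alpha$ be the i.i.d.\ process with marginal $\rho_\alpha$. With probability $\mu_0\in(0,1)$, player 1 is committed to an action $\widehat\alpha$; otherwise he is normal. The short-lived players believe that the commitment type generates a known process $F$, and they are correct if $F=P^{\widehat\alpha}$. If the normal type's strategy $\sigma^1$ generates the process $L=L^{\sigma^1}$, they predict $y_t$ by the conditional distribution $q_t(\cdot\mid h_t)$ of
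\[
Q:=\mu_0F+(1-\mu_0)L .
\]
Their posterior odds of commitment at $h_t$ are $\mu_0F_t(h_t)/[(1-\mu_0)L_t(h_t)]$.

\begin{definition}
A profile $(\sigma^1,\sigma^2)$ is an \emph{equilibrium} if $\sigma^1$ maximizes $\E[(1-\delta)\sum_t\delta^tu(a_t,b_t)]$ against $\sigma^2$, and $\sigma^2_t(h_t)\in\BR(q_t(\cdot\mid h_t))$ at every history.
\end{definition}

Equilibria exist (Vong, 2026, Section 3). Since every history has positive probability under $L$, the normal type optimizes after every history. Let $\lW(\delta;F)$ and $\uW(\delta;F)$ be the infimum and supremum of his equilibrium payoffs. I say that $F$ \emph{selects} $w$ if both converge to $w$ as $\delta\to1$.

Throughout, $\|\cdot\|$ is total variation distance, the largest difference in the probability of an event. In the \emph{finite-history topology}, $F^n\to F$ if $\|F^n_T-F_T\|\to0$ for each $T$. The following distances control all horizons at once.

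\begin{definition}
Let $\varphi:\{1,2,\dots\}\to[1,\infty)$ be nondecreasing, and let $N_T$ be the number of dates at which two words in $Y^T$ differ. Set
\[
d_\varphi(F,G):=\sup_{T\ge1}\ \min_{\pi}\ \E_\pi\bigl[\min\{1,N_T/\varphi(T)\}\bigr],
\]
where $\pi$ ranges over couplings of $F_T$ and $G_T$.
\end{definition}

Each $d_\varphi$ is a complete metric whose topology is at least as fine as the finite-history topology. For bounded $\varphi$ it is equivalent to total variation on $H$. Appendix~\ref{app:metric} verifies these facts. For $\varphi(T)=T$ and stationary processes, $d_\varphi$ is the distance $\bar d$ of Ornstein (1973).

\begin{definition}
An \emph{admissible space} is one of the following:
\begin{enumerate}
\item[(a)] $\Delta(H)$ with the finite-history topology, or with $d_\varphi$ for an unbounded $\varphi$;
\item[(b)] the stationary processes with the finite-history topology, or with $\bar d$.
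\end{enumerate}
\end{definition}

All of these are completely metrizable. A property is \emph{generic} in a space if it holds on a countable intersection of open dense sets.

\section{Benchmark}\label{sec:benchmark}

Let $\CI$ be the upper limit, as $\delta\to1$, of player 1's highest equilibrium payoff when he is known to be normal. Let $\lCI$ be the lower limit of his lowest such payoff. Commitment to $\alpha$ is worth $R(\alpha):=\min_{\beta\in\BR(\rho_\alpha)}u(\alpha,\beta)$. The result that I strengthen is the following.

\begin{benchmark}[Vong, 2026, Theorems 1--3]
In $\Delta(H)$ with the finite-history topology, the processes with $\limsup_{\delta\to1}\uW(\delta;F)\le\CI$ are dense, and so are those with $\liminf_{\delta\to1}\lW(\delta;F)\ge R(\widehat\alpha)$. A generic process satisfies $\liminf_{\delta\to1}\uW(\delta;F)\le\CI$ and $\limsup_{\delta\to1}\lW(\delta;F)\ge R(\widehat\alpha)$.
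\end{benchmark}

Let $\mathcal B:=\{(\alpha,b)\in\Delta(A)\times B: b\in\BR(\rho_\alpha)\}$. The lower and upper Stackelberg payoffs are
\[
\lS:=\sup_{\alpha\in\Delta(A)}R(\alpha),\qquad \uS:=\max_{(\alpha,b)\in\mathcal B}u(\alpha,b).
\]
Clearly $R(\widehat\alpha)\le\lS\le\uS$ and $\CI\le\uS$.

The game is \emph{regular} if, for every $(\alpha,b)\in\mathcal B$, the action $b$ is the unique best response to some $\rho_{\alpha^\circ}$. It is then the unique best response along $(1-\eta)\alpha+\eta\alpha^\circ$ for all $\eta\in(0,1]$, so $\lS=\uS$. Regularity holds for almost every $\tilde v$. Indeed, it fails only when the maximum over $\alpha$ of some action's advantage over its best alternative is exactly zero, and adding a constant to that action's payoff shifts this maximum by the same constant.

Let $\mathcal P:=\{\rho_\alpha:\alpha\in\Delta(A)\}$, and define
\[
R_0:=\min_{q\text{ extreme in }\mathcal P}\ \max\{u(\alpha,b):(\alpha,b)\in\mathcal B,\ \rho_\alpha=q\},
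\qquad
I:=\bigl[\max\{\CI,R_0\},\ \uS\bigr].
\]
Suppose signals identify actions, meaning that the vectors $\rho(\cdot\mid a)$ are linearly independent. Then $R_0$ is the lowest payoff from commitment to a pure action, with ties broken in player 1's favor. If the stage game also has a strict Nash equilibrium, its payoff lies between $R_0$ and $\CI$, and hence
\[
I=[\CI,\uS].
\]
In Section~\ref{sec:example}, $R_0=1$ and $I=[3/2,5/2]$. Formal statements below are proved in Appendix~\ref{app:proofs}.

\section{Selection}\label{sec:selection}

This section shows that slight misspecification can determine the value of reputation anywhere in $I$.

\begin{theorem}[Selection]\label{thm:selection}
In any admissible space, each of the following sets of full-support processes is dense:
\begin{enumerate}
\item[(i)] in every game, those with $\limsup_{\delta\to1}\uW(\delta;F)\le\CI$;
\item[(ii)] in every game, those with $\liminf_{\delta\to1}\lW(\delta;F)\ge\lS$;
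\item[(iii)] in every regular game and for every $w\in I$, those that select $w$.
\end{enumerate}
The upper end of $I$ cannot be raised: in every game, $\limsup_{\delta\to1}\sup_F\uW(\delta;F)\le\uS$.
\end{theorem}

Parts (i) and (ii) contain Vong's two density results. Part (iii) replaces inequalities by a limit that is common to all equilibria. The last assertion is the upper bound of Fudenberg and Levine (1992), whose logic does not depend on $F$. I outline the proof of (iii) in three steps.

\paragraph{Step 1.} I first bound payoffs from above. Call $c:Y\to\mathbb R$ a \emph{price} if
\[
u(\alpha,b)\le\rho_\alpha\cdot c\qquad\text{for all }(\alpha,b)\in\mathcal B .
\]
Given $c$ and $w$, let $Z_t:=\sum_{s<t}(c(y_s)-w)$ be the cumulative overspending. A process $F$ \emph{caps} $(c,w)$ if
\[
\frac1t\log F(Z_t>\ve t)\to-\infty\qquad\text{for every }\ve>0 .
\]
A process $G$ is \emph{falsifiable} if $\sup_{\sigma^1}L^{\sigma^1}(G_t(h_t)>0)\to0$ as $t\to\infty$.

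\begin{proposition}\label{prop:cap}
Let $c$ be a price and $w\ge\CI$. If $F$ caps $(c,w)$, $G$ is falsifiable, and $\lambda\in(0,1]$, then
\[
\limsup_{\delta\to1}\uW\bigl(\delta;(1-\lambda)G+\lambda F\bigr)\le w .
\]
\end{proposition}

In equilibrium the audience predicts the normal type almost correctly at most dates, so his payoff is essentially bounded by the prices he generates. These average little more than $w$ until he overspends. At that point the odds of commitment are too small to rebuild.

\paragraph{Step 2.} I next construct a capping process whose budget the normal type can exhaust.

\begin{proposition}\label{prop:attain}
Let the game be regular and $w\in[R_0,\uS]$. There are a price $c$ and a stationary full-support process $F^w$ such that $F^w$ caps $(c,w)$, and $\liminf_{\delta\to1}\lW(\delta;F)\ge w$ whenever $F\ge\lambda F^w$ for some $\lambda>0$.
\end{proposition}

The price supports the concave envelope of player 1's commitment payoffs at height $w$. The process is a mixture over block lengths $k$. Its $k$th component plays the supporting actions in the right proportions and allows only slight overspending in each block. Its weight, of order $e^{-k^2}$, is small enough to preserve the cap. It is also large enough that imitating the component with $k\approx(1-\delta)^{-1/3}$ costs almost nothing.

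\paragraph{Step 3.} It remains to neutralize the process being approximated.

\begin{proposition}\label{prop:falsify}
Falsifiable processes are dense in every admissible space.
\end{proposition}

It suffices to overwrite the signals at a sparse infinite set of dates with one fixed signal. Mixing the result with a small weight on $F^w$ gives a nearby process that selects $w$.

\begin{remark}[Exact agreement]\label{rem:agree}
In the spaces of type (a), suppose that the process being approximated has full support, as $P^{\widehat\alpha}$ does. The approximating processes can then be chosen to coincide with it over any prescribed finite horizon.
\end{remark}

\begin{remark}[Regularity]
Part (iii) needs some such assumption. Give each action of player 2 a duplicate that pays her the same and pays player 1 one unit more. Every equilibrium of the original game then yields two equilibria whose payoffs differ by one, so no process selects anything.
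\end{remark}

\section{Fragility to discounting}\label{sec:generic}

Theorem~\ref{thm:selection} uses a different process for each payoff. A typical process produces all of them.

\begin{theorem}[Fragility to discounting]\label{thm:generic}
In any admissible space, a generic process $F$ satisfies
\[
\liminf_{\delta\to1}\uW(\delta;F)\le\CI
\qquad\text{and}\qquad
\limsup_{\delta\to1}\lW(\delta;F)\ge\lS .
\]
If the game is regular, a generic $F$ also has the following property: for every $w\in I$ there is a sequence $\delta_n\to1$ such that
\[
\lim_{n\to\infty}\lW(\delta_n;F)=\lim_{n\to\infty}\uW(\delta_n;F)=w .
\]
\end{theorem}

In a regular game, the generic upper limits of the worst and the best equilibrium payoff are thus both exactly $\uS$, whatever the true commitment action. The proof also shows that each payoff can persist for long stretches. Given any nonempty compact sets $J_n\subset(0,1)$ with $\min J_n\to1$, for generic $F$ each convergence holds uniformly over $\delta\in J_n$ along a subsequence of $n$.

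When $R_0>\CI$, the interval $I$ omits the payoffs in $[\CI,R_0)$. I do not know whether they can always be selected. The following result covers them up to the width of the complete-information payoff set.

\begin{proposition}\label{prop:lottery}
In every game and every admissible space of type (a), a generic $F$ has the following property. For every $\theta\in[0,1]$ there is a sequence $\delta_n\to1$ such that
\[
\theta\lS+(1-\theta)\lCI\le\liminf_n\lW(\delta_n;F)\le\limsup_n\uW(\delta_n;F)\le\theta\uS+(1-\theta)\CI .
\]
\end{proposition}

In these spaces, the last conclusion of Theorem~\ref{thm:generic} therefore extends to all of $[\CI,\uS]$ in every regular game with $\lCI=\CI$.

\section{Total-variation robustness}\label{sec:tv}

The preceding results allow $\varphi$ to grow arbitrarily slowly. They reverse when it stops growing.

\begin{theorem}[Robustness]\label{thm:tv}
Give $\Delta(H)$ the metric $d_\varphi$ with $\varphi$ bounded. For every $\ve>0$, the processes with $\liminf_{\delta\to1}\lW(\delta;F)\ge\lS-\ve$ include an open dense set. Hence a generic process satisfies $\liminf_{\delta\to1}\lW(\delta;F)\ge\lS$, and it selects $\uS$ if the game is regular.
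\end{theorem}

Suppose $\lS>\CI$. Theorems~\ref{thm:selection}--\ref{thm:tv} then give a dichotomy for the metrics $d_\varphi$. If $\varphi$ is unbounded, collapse is dense and generic payoffs have no patient limit. If $\varphi$ is bounded, collapse is nowhere dense and the Stackelberg guarantee is generic.

\section{Reputation losses}\label{sec:loss}

Player 1 can always secure $\min_{q\in\Delta(Y)}\min_{\beta\in\BR(q)}\max_au(a,\beta)$ by responding myopically. Suppose this number equals $\CI$ in a regular game with $R_0\le\CI$. Then $I$ is exactly the set of patient limits of equilibrium payoffs across all processes. An example is the product-choice game when monitoring is noisy enough that $\CI=1$.

In general, however, even the best equilibrium can fall below $\CI$. Consider a firm with a third, costly action $a_x$ that inflates its signals, and consumers with a third response $b_x$, an audit. The firm's payoff is $u(a,b)=e(a)+r(b)$, where
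\[
\begin{array}{c|ccc} a & a_l&a_h&a_x\\ \hline \rho(y_h\mid a)&1/10&7/10&9/10\\ e(a)&1&0&-1\end{array}
\qquad
\begin{array}{c|ccc} b & b_l&b_h&b_x\\ \hline r(b)&0&2&-21\\ \tilde v(b,y_h)&0&3/5&17/20\\ \tilde v(b,y_l)&0&-2/5&-23/20\end{array}
\]
A consumer chooses $b_l$ if she assigns $y_h$ probability below $2/5$, $b_h$ if the probability is between $2/5$ and $3/4$, and $b_x$ if it is above $3/4$. The game is regular.

\begin{theorem}[Reputation losses]\label{thm:loss}
In this game $\CI\ge3/2$. If $\widehat\alpha=a_x$ and the consumers are correctly specified, then for every prior $\mu_0\in(0,1)$,
\[
\limsup_{\delta\to1}\uW(\delta;P^{\widehat\alpha})\le1.44 .
\]
Moreover, a generic process in any admissible space satisfies $\liminf_{\delta\to1}\uW(\delta;F)\le1.44$.
\end{theorem}

High effort requires that good signals be rewarded. Here good signals also raise the suspicion that the firm inflates them, and enough suspicion brings an audit. The firm can dispel it only through periods of low effort, whose cost does not vanish with patience.

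\appendix

\section{Omitted details}\label{app:metric}

This appendix verifies the properties of $d_\varphi$. For fixed $T$, the function $\min\{1,N_T/\varphi(T)\}$ is a metric on $Y^T$ with nonzero values in $[1/\varphi(T),1]$. Its transport distance $d_{\varphi,T}$ therefore obeys the triangle inequality and
\[
\|F_T-G_T\|/\varphi(T)\le d_{\varphi,T}(F,G)\le\|F_T-G_T\| .
\]
So $d_\varphi=\sup_Td_{\varphi,T}$ is a metric, convergence in it implies finite-history convergence, and $d_\varphi(F,G)\le\|F-G\|$. Since $\|F-G\|=\sup_T\|F_T-G_T\|$, the two distances are equivalent when $\varphi$ is bounded.

If $(F^n)$ is $d_\varphi$-Cauchy, its marginals converge to those of some process $F$. Each $d_{\varphi,T}$ is continuous in the finite-history topology, so $d_\varphi(F^n,F)\le\liminf_md_\varphi(F^n,F^m)\to0$. This proves completeness. The finite-history topology is compact and metrizable, and the stationary processes are closed in it. Hence every admissible space is completely metrizable.

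\section{Proofs}\label{app:proofs}

Except in the proof of Theorem~\ref{thm:loss}, I rescale $u$ to take values in $[0,1]$.

\subsection{Preliminaries}\label{app:prelim}

I use two results of Vong (2026). The second rests on the characterization of $\CI$ by Fudenberg and Levine (1994).

\begin{lemma}[Vong, 2026, Lemma 1]\label{lem:semi}
On $(0,1)\times\Delta(H)$, with the finite-history topology, $\lW$ is lower semicontinuous and $\uW$ is upper semicontinuous.
\end{lemma}

\begin{lemma}[Vong, 2026, Lemma 3]\label{lem:odds}
For each $\ve>0$ there are $K>0$ and $\bar\delta<1$ with the following property. For any $F$, any $\delta>\bar\delta$, and any equilibrium, the normal type's continuation payoff is at most $\CI+\ve$ at every history where the posterior odds of commitment are at most $e^{-K/(1-\delta)}$.
\end{lemma}

The next three lemmas are versions of standard merging arguments.

\begin{lemma}\label{lem:merge}
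Let $P$ and $Q$ be full-support distributions on $Y^T$ with one-step conditionals $p_t$ and $q_t$, and let $\ve\in(0,1)$. With $P$-probability at least $1-\ve$,
\[
\sum_{t<T}\|p_t-q_t\|^2\le\log\frac{P(h_T)}{Q(h_T)}+2\log\frac1\ve .
\]
\end{lemma}

\begin{proof}
Let $A_t:=\sum_y\sqrt{p_t(y)q_t(y)}$. Applying Cauchy--Schwarz to $\sum_y|\sqrt{p_t}-\sqrt{q_t}|(\sqrt{p_t}+\sqrt{q_t})$ gives $\|p_t-q_t\|^2\le1-A_t^2\le-2\log A_t$. The variable $\sqrt{Q(h_T)/P(h_T)}\big/\prod_{t<T}A_t$ has mean one under $P$, by successive conditioning. It is therefore at most $1/\ve$ with probability at least $1-\ve$. Take logarithms.
\end{proof}

For $\alpha\in\Delta(A)$ and $\lambda>0$, put
\[
D^\alpha_\lambda(F):=\sup_T\sum_{h\in Y^T}\bigl(P^\alpha_T(h)-F_T(h)/\lambda\bigr)^+ .
\]
This quantity is zero if $F\ge\lambda P^\alpha$.

\begin{lemma}\label{lem:lower}
Let the actions $\alpha_0,\dots,\alpha_{T-1}$ generate the law $P$ on $Y^T$. Let $\gamma>0$ and $r_t\in[0,1]$ be such that $u(\alpha_t,\beta)\ge r_t$ whenever $\beta\in\BR(q)$ and $\|q-\rho_{\alpha_t}\|<\gamma$. If $P(F_T(h_T)\ge\kappa P(h_T))\ge1-\ve$ for some $\kappa,\ve\in(0,1)$, then
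\begin{equation}\label{eq:lower}
\lW(\delta;F)\ge(1-\delta)\sum_{t<T}\delta^tr_t-2\ve-\frac{1-\delta}{\gamma^2}\log\frac1{\mu_0\kappa\ve^2}.
\end{equation}
In particular, for all $\alpha$ and $\lambda\in(0,1]$,
\begin{equation}\label{eq:iid}
\liminf_{\delta\to1}\lW(\delta;F)\ge R(\alpha)-4D^\alpha_\lambda(F).
\end{equation}
\end{lemma}

\begin{proof}
In any equilibrium, let the normal type deviate to $\alpha_0,\dots,\alpha_{T-1}$. Since $Q\ge\mu_0F$, Lemma~\ref{lem:merge} shows that, with probability at least $1-2\ve$, at most $\gamma^{-2}\log(1/(\mu_0\kappa\ve^2))$ dates $t<T$ have $\|q_t-\rho_{\alpha_t}\|\ge\gamma$. Each such date costs at most $1-\delta$ relative to the sum in \eqref{eq:lower}. This proves \eqref{eq:lower}.

For \eqref{eq:iid}, take $\alpha_t=\alpha$, $r_t=R(\alpha)$, and $\kappa=\lambda/2$. Because $B$ is finite, $\BR(q)\subseteq\BR(\rho_\alpha)$ for $q$ near $\rho_\alpha$, so a suitable $\gamma$ exists. Where $F_T<\kappa P^\alpha_T$ we have $P^\alpha_T\le2(P^\alpha_T-F_T/\lambda)$, so this event has probability at most $2D^\alpha_\lambda(F)$. If $2D^\alpha_\lambda(F)\ge1$, the claim is trivial. Otherwise let $T\to\infty$, then $\delta\to1$, and then $\ve\downarrow2D^\alpha_\lambda(F)$.
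\end{proof}

In an equilibrium, write $\alpha_t:=\sigma^1_t(h_t)$ and $u_t:=u(\alpha_t,\sigma^2_t(h_t))$.

\begin{lemma}\label{lem:onpath}
For every price $c$, as $\delta\to1$,
\[
\E_L\Bigl[(1-\delta)\sum_t\delta^t(u_t-\rho_{\alpha_t}\cdot c)^+\Bigr]\to0,
\]
uniformly over processes $F$, equilibria, and priors bounded away from one.
\end{lemma}

\begin{proof}
Fix $\ve\in(0,1)$. There is $\gamma>0$ such that $u(\alpha,b)\le\rho_\alpha\cdot c+\ve$ whenever $b\in\BR(q)$ and $\|q-\rho_\alpha\|<\gamma$. Otherwise a convergent sequence of violations would give a pair in $\mathcal B$ contradicting the definition of a price.

Since $Q\ge(1-\mu_0)L$, Lemma~\ref{lem:merge} with $T\to\infty$ shows that, with $L$-probability at least $1-\ve$, at most $n:=\gamma^{-2}\log(1/((1-\mu_0)\ve^2))$ dates have $\|q_t-\rho_{\alpha_t}\|\ge\gamma$. The expectation is thus at most $\ve+(1+\max|c|)(\ve+(1-\delta)n)$. Let $\delta\to1$ and then $\ve\to0$.
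\end{proof}

\subsection{Proof of Proposition~\ref{prop:cap}}

Fix $\ve>0$, take $K$ from Lemma~\ref{lem:odds}, and let $C:=\max_y|c(y)-w|$. Put
\[
m:=\lceil\ve/(1-\delta)\rceil,\qquad\tau:=\inf\{t\ge m:Z_t>\ve t\}.
\]
Consider any equilibrium under $(1-\lambda)G+\lambda F$. All thresholds on $\delta$ below are independent of the equilibrium.

I first bound the continuation payoff at $\tau$. For $\delta$ near one, the event $G_m(h_m)>0$ has $L$-probability at most $\ve$. Suppose that it fails and that $\tau=t<\infty$. The subjective process then gives $h_t$ probability at most $F(Z_t>\ve t)\le e^{-g_mt}$, where
\[
g_m:=\inf_{s\ge m}\Bigl\{-\frac1s\log F(Z_s>\ve s)\Bigr\}\to\infty\quad\text{as }m\to\infty .
\]
Also $L_t(h_t)\ge\lr^{\,t}$. The posterior odds are therefore at most $\frac{\mu_0}{1-\mu_0}\exp\{-t(g_m+\log\lr)\}$. Since $t\ge\ve/(1-\delta)$, this is below $e^{-K/(1-\delta)}$ for $\delta$ near one. By Lemma~\ref{lem:odds}, the continuation payoff is at most $w+\ve$. On the exceptional event it is at most $1\le w+1$.

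Consequently the equilibrium payoff $U$ satisfies
\[
U-w\le2\ve+\E_L\Bigl[(1-\delta)\sum_{t<\tau}\delta^t(u_t-w)\Bigr].
\]
By Lemma~\ref{lem:onpath}, replacing $u_t$ by $\rho_{\alpha_t}\cdot c$ preserves the inequality up to a term that vanishes uniformly as $\delta\to1$. The event $\{t<\tau\}$ is determined by $h_t$, so $\rho_{\alpha_t}\cdot c$ may in turn be replaced by $c(y_t)$. Summation by parts gives
\[
(1-\delta)\sum_{t<\tau}\delta^t(c(y_t)-w)=(1-\delta)^2\sum_{n\ge1}\delta^{n-1}Z_{\min\{n,\tau\}} .
\]
Let $j=\min\{n,\tau\}$. If $j\le m$, then $Z_j\le Cm$. If $j>m$, then $m\le j-1<\tau$, so $Z_j\le\ve(j-1)+C$. In both cases $Z_j\le\ve n+Cm$, and the right side above is at most $\ve+C(1-\delta)m$. Hence the upper limit of $\uW$ is at most $w+(3+C)\ve$. Let $\ve\to0$. \qed

\subsection{Proof of Proposition~\ref{prop:attain}}

I first find the price, and then give a construction that turns tested blocks into a stationary process.

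\begin{lemma}\label{lem:price}
For each $w\in[R_0,\uS]$ there are a price $c$, finitely many pairs $(\alpha_i,b_i)\in\mathcal B$, and probability weights $\theta_i$ such that
\[
\sum_i\theta_iu(\alpha_i,b_i)=\sum_i\theta_i\,\rho_{\alpha_i}\cdot c=w .
\]
Moreover, either $c\equiv w$ or $\min c<w$.
\end{lemma}

\begin{proof}
For each $b$, the set $\{\alpha:(\alpha,b)\in\mathcal B\}$ is empty or a polytope. So the convex hull $\mathcal K$ of $\{(\rho_\alpha,u(\alpha,b)):(\alpha,b)\in\mathcal B\}$ is a polytope projecting onto $\mathcal P$. Its upper boundary $\Phi(q):=\max\{r:(q,r)\in\mathcal K\}$ is the minimum of finitely many affine functions on $\mathcal P$. Each of these has the form $q\mapsto q\cdot c$, and each such $c$ is a price.

The maximum of $\Phi$ is $\uS$. At an extreme point $q$ of $\mathcal P$, only pairs with $\rho_\alpha=q$ can contribute to $\Phi(q)$, so $\Phi$ takes the value $R_0$. By continuity, $\Phi(q)=w$ for some $q$. Choose a price with $q\cdot c=w$, and write $(q,w)$ as a convex combination of generators of $\mathcal K$. The last claim holds because $q$ has full support.
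\end{proof}

\begin{lemma}\label{lem:build}
Suppose $c\equiv w$ or $\min c<w$, and let $C_0\ge0$. For each $k\ge1$, let $\nu_k$ be a distribution on $Y^k$ supported on words with $Z_k\le C_0k^{3/4}$. Then some stationary full-support process $F$ caps $(c,w)$ and satisfies, for a constant $\kappa_0>0$ and all $k$,
\begin{equation}\label{eq:weight}
F_{k^4}\ge\kappa_0k^{-4}e^{-k^2}\,\nu_k^{\otimes k^3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y^\circ$ minimize $c$, let $C:=\max|c-w|$, and choose an integer $M\ge1$ with $M(w-c(y^\circ))\ge2C$. A \emph{$k$-cycle} consists of, in order,
\begin{itemize}
\item $k^3$ independent blocks with law $\nu_k$;
\item one independent block distributed uniformly on $Y^k$;
\item $Mk^4$ copies of $y^\circ$.
\end{itemize}
Its length is $n_k\le(M+2)k^4$. Concatenate independent $k$-cycles and delete the first $j$ signals, with $j$ independent and uniform on $\{0,\dots,n_k-1\}$. The resulting process $F^{(k)}$ is stationary. Let $F:=\sum_k\pi_kF^{(k)}$, with $\pi_k$ proportional to $e^{-k^2}$. The case $j=0$ gives \eqref{eq:weight}. The case $j=k^4$ gives every word of length $k$ positive probability, so $F$ has full support.

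Two bounds hold almost surely under $F^{(k)}$. First, the choice of $M$ makes the overspending of a complete cycle nonpositive, so
\[
Z_t\le2Cn_k .
\]
Second, the first $t$ signals consist of copies of $y^\circ$ from the ends of cycles, complete $\nu_k$-blocks, at most $t/k^4+1$ complete uniform blocks, and at most two incomplete blocks. So, for a constant $C_1>0$ independent of $k$ and $t$,
\[
Z_t\le C_0k^{-1/4}t+Ck(t/k^4+3)\le C_1(k^{-1/4}t+k).
\]

Fix $\ve>0$ and choose $k_0$ with $C_1k_0^{-1/4}\le\ve/2$. For large $t$, the first bound gives $Z_t\le\ve t$ in all components with $k<k_0$. The second gives it in those with $k_0\le k\le\ve t/(2C_1)$. Therefore
\[
F(Z_t>\ve t)\le\sum_{k>\ve t/(2C_1)}\pi_k=O\bigl(e^{-\ve^2t^2/(4C_1^2)}\bigr),
\]
and $F$ caps $(c,w)$.
\end{proof}

I now prove the proposition. Take $c$, $(\alpha_i,b_i)$, and $\theta_i$ from Lemma~\ref{lem:price}. By regularity, $b_i$ is the unique best response to some $\rho_{\alpha_i^\circ}$. Put
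\[
\alpha_i^k:=(1-k^{-1/4})\alpha_i+k^{-1/4}\alpha_i^\circ .
\]
Against $\alpha_i^k$, the advantage of $b_i$ over every other action is at least a positive constant times $k^{-1/4}$. Hence there is $\gamma_0>0$ such that, for all $i$ and $k$, the action $b_i$ is the unique best response to every $q$ with $\|q-\rho_{\alpha_i^k}\|<\gamma_0k^{-1/4}$.

Form a block of $k$ dates that uses $\alpha_i^k$ exactly $k_i$ times, where $|k_i-\theta_ik|\le1$. Let $\Pi_k$ be its signal law. For a constant $C_2$,
\begin{equation}\label{eq:block}
\Bigl|\sum_ik_iu(\alpha_i^k,b_i)-wk\Bigr|\le C_2k^{3/4},\qquad\bigl|\E_{\Pi_k}Z_k\bigr|\le C_2k^{3/4}.
\end{equation}
Let $X_k:=\{Z_k\le(C_2+1)k^{3/4}\}$. Hoeffding's inequality gives $\Pi_k(X_k)\ge1-e^{-C_3\sqrt k}$ for a constant $C_3>0$. Apply Lemma~\ref{lem:build} to $\nu_k:=\Pi_k(\cdot\mid X_k)$, and call the resulting process $F^w$. It is stationary, has full support, and caps $(c,w)$.

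Suppose $F\ge\lambda F^w$. Given $\delta$, set $k:=\lceil(1-\delta)^{-1/3}\rceil$ and $T:=k^4$. Let the normal type repeat the block $k^3$ times, generating $P:=\Pi_k^{\otimes k^3}$. For large $k$, all blocks lie in $X_k$ with probability at least $1-k^3e^{-C_3\sqrt k}\ge1-1/k$. Since $\nu_k\ge\Pi_k$ on $X_k$, inequality \eqref{eq:weight} gives $F_T\ge\kappa P$ on that event, with $\kappa:=\lambda\kappa_0k^{-4}e^{-k^2}$.

Apply \eqref{eq:lower} with $\ve=1/k$, $\gamma=\gamma_0k^{-1/4}$, and $r_t=u(\alpha_i^k,b_i)$ at the dates that use $\alpha_i^k$. Its last term is $O(k^{-3}\cdot k^{1/2}\cdot k^2)$, which tends to zero. The sequence $r_t$ has period $k$, and its average over a period tends to $w$ by \eqref{eq:block}. Since $\delta^k\to1$ and $\delta^T\to0$, the first term of \eqref{eq:lower} tends to $w$. Thus $\liminf_{\delta\to1}\lW(\delta;F)\ge w$. \qed

\subsection{Proof of Proposition~\ref{prop:falsify}}

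Fix a process $G$, a signal $y^\circ$, and $\ve>0$. At every history and under every action, $y^\circ$ has probability at most $1-\lr$.

Let $\varphi$ be unbounded. Choose dates $1\le t_1<t_2<\cdots$ with $\varphi(t_j)\ge j/\ve$. Let $G'$ be the law obtained by drawing a path from $G$ and replacing its signals at these dates by $y^\circ$. At most $\ve\varphi(T)$ of the first $T$ signals change, so $d_\varphi(G',G)\le\ve$. If $t>t_j$, a history with $G'_t(h_t)>0$ has $y^\circ$ at $t_1,\dots,t_j$. This has probability at most $(1-\lr)^j$ under every strategy, so $G'$ is falsifiable.

If $G$ is stationary, take an integer $N\ge1/\ve$ and instead overwrite the dates in an independent, uniformly chosen residue class modulo $N$. Then $G'$ is stationary. The expected number of overwritten dates among the first $T$ is $T/N$, so $\bar d(G',G)\le\ve$. Under every strategy, the probability that $G'_t(h_t)>0$ is at most $N(1-\lr)^{\lfloor t/N\rfloor}$, which tends to zero.

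Density for these metrics implies density in the finite-history topology. \qed

\subsection{Proof of Theorem~\ref{thm:selection} and Remark~\ref{rem:agree}}

Let $F^*$ be stationary with full support. The processes $(1-\lambda)G+\lambda F^*$, with $G$ a falsifiable member of the space and $\lambda\in(0,1)$, belong to the space and have full support. Each is within $\lambda$ of its $G$ in total variation, so they are dense by Proposition~\ref{prop:falsify}. It remains to choose $F^*$.

For (i), fix $y^\circ$, and set $c(y^\circ):=\CI-1$ and $c(y):=\CI-1+2/\lr$ for $y\ne y^\circ$. Then $\rho_\alpha\cdot c\ge1$ for all $\alpha$, so $c$ is a price. Obtain $F^*$ from Lemma~\ref{lem:build}, with $w=\CI$ and $\nu_k$ concentrated on the constant word $y^\circ\cdots y^\circ$. Proposition~\ref{prop:cap} gives the claim.

For (ii), choose actions $\alpha^j$ with $R(\alpha^j)\to\lS$, and let $F^*$ be
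\[
F^S:=\sum_{j\ge1}2^{-j}P^{\alpha^j}.
\]
Each mixture dominates a positive multiple of every $P^{\alpha^j}$, so \eqref{eq:iid} gives the claim.

For (iii), let $F^*=F^w$ and combine Propositions~\ref{prop:cap} and~\ref{prop:attain}. The final assertion of the theorem is Lemma~\ref{lem:onpath} with the constant price $c\equiv\uS$.

For Remark~\ref{rem:agree}, let $G$ have full support and fix a horizon $n$. For small $\lambda$, the vector $(G_n-\lambda F^*_n)/(1-\lambda)$ is a probability distribution. Let $G''$ have this marginal and the same conditionals as $G$ afterward, so that $\|G''-G\|\le\lambda/(1-\lambda)$. Overwrite $G''$ as in the preceding proof, with $t_1\ge n$, to obtain $G'$. Then $(1-\lambda)G'+\lambda F^*$ is arbitrarily close to $G$ and has marginal $G_n$. \qed

\subsection{Proof of Theorem~\ref{thm:generic}}

Fix nonempty compact sets $J_n\subset(0,1)$ with $\min J_n\to1$. Say that $F$ \emph{visits} $[x,x']$ if for every $j\ge1$ there is $n\ge j$ such that
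\begin{equation}\label{eq:visit}
x-1/j<\lW(\delta;F)\le\uW(\delta;F)<x'+1/j\qquad\text{for all }\delta\in J_n .
\end{equation}
For a fixed $F$, the set of pairs $(x,x')$ that it visits is closed.

\begin{lemma}\label{lem:baire}
Suppose the processes with $\liminf_{\delta\to1}\lW\ge x$ and $\limsup_{\delta\to1}\uW\le x'$ are dense in an admissible space. Then a generic process in that space visits $[x,x']$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:semi} and compactness of $J_n$, the processes satisfying \eqref{eq:visit} form an open set in the finite-history topology, and hence in the given space. The union of these sets over $n\ge j$ is open and contains the dense set in the hypothesis. Intersect over $j$.
\end{proof}

By Theorem~\ref{thm:selection}, the lemma applies to $[0,\CI]$ and $[\lS,\uS]$. In a regular game it also applies to $[w,w]$ for each $w$ in a countable dense subset of $I$. A generic process visits all of these countably many intervals, and by closedness it visits $[w,w]$ for every $w\in I$. This proves the uniform version stated after the theorem. Taking $J_n=\{1-1/(n+1)\}$ gives the theorem itself. \qed

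\subsection{Proof of Proposition~\ref{prop:lottery}}

For $E\subseteq Y^n$, let $\theta(E):=\max_{\sigma^1}L^{\sigma^1}_n(E)$. This is zero for the empty set and one for $Y^n$, and adding one word raises it by at most $(1-\lr)^n$. So the values $\theta(E)$, over all $n$ and nonempty $E$, form a countable dense subset of $[0,1]$.

Fix such an $E$ and put $\theta=\theta(E)$. Let $F^E$ draw its first $n$ signals uniformly from $E$ and then follow $F^S$ independently. Consider $F=(1-\lambda)G+\lambda F^E$, with $G$ falsifiable and $\lambda\in(0,1)$. Such processes are dense. Fix $m\ge n$, and put $\zeta_m:=\sup_{\sigma^1}L^{\sigma^1}(G_m(h_m)>0)$. Take any equilibrium and any history $h_m$ with $G_m(h_m)=0$. Below, $o(1)$ is uniform over equilibria as $\delta\to1$.

If $h_m$ does not begin with a word in $E$, the posterior is zero forever. Continuation play is then a complete-information equilibrium, and its payoff lies in $[\lCI-o(1),\CI+o(1)]$.

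If $h_m$ does begin with a word in $E$, continuation play is an equilibrium for the process $F(\cdot\mid h_m)$, which dominates a positive multiple of each $P^{\alpha^j}$. The new prior lies in a fixed compact subset of $(0,1)$, because $F_m(h_m)>0$ and $\lr^{\,m}\le L_m(h_m)\le1$. The bounds in Lemmas~\ref{lem:lower} and~\ref{lem:onpath} are uniform over such priors. The continuation payoff therefore lies in $[\lS-o(1),\uS+o(1)]$.

The first $m$ dates have vanishing weight. Since $L_n(E)\le\theta$ and $\uS\ge\CI$, the equilibrium payoff is at most $\theta\uS+(1-\theta)\CI+\zeta_m+o(1)$. The normal type can reach $E$ with probability exactly $\theta$ and then return to his equilibrium strategy. So the payoff is at least $\theta\lS+(1-\theta)\lCI-\zeta_m-o(1)$. Let $\delta\to1$ and then $m\to\infty$. Lemma~\ref{lem:baire} now applies for every value $\theta(E)$, and closedness extends the conclusion to all $\theta\in[0,1]$. \qed

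\subsection{Proof of Theorem~\ref{thm:tv}}

The metric is equivalent to total variation. Choose $\alpha$ with $R(\alpha)>\lS-\ve/2$, and let
\[
\mathcal O:=\bigcup_{\lambda\in(0,1]}\{F:D^\alpha_\lambda(F)<\ve/8\}.
\]
Since $|D^\alpha_\lambda(F)-D^\alpha_\lambda(F')|\le\|F-F'\|/\lambda$, this set is open. It contains every mixture $(1-\lambda)G+\lambda P^\alpha$, so it is dense. By \eqref{eq:iid}, its members satisfy $\liminf_{\delta\to1}\lW(\delta;F)\ge\lS-\ve$. Intersecting over $\ve=1,1/2,\dots$ gives the generic bound. In a regular game $\lS=\uS$, and the upper bound in Theorem~\ref{thm:selection} gives selection. \qed

\subsection{Proof of Theorem~\ref{thm:loss}}

\paragraph{Step 1.} I show that $\CI\ge3/2$ by self-generation (Abreu, Pearce, and Stacchetti, 1990). Let $\delta\ge9/10$ and consider a promised payoff $w\in[1,3/2]$. If $w\le5/4$, play $(a_l,b_l)$ and promise $(w-(1-\delta))/\delta$ after either signal. If $w>5/4$, play $(a_h,b_h)$ and promise
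\[
w_h=\frac{w-\frac32(1-\delta)}{\delta}\ \text{ after }y_h,\qquad w_l=w_h-\frac{5(1-\delta)}{3\delta}\ \text{ after }y_l .
\]
All new promises lie in $[1,3/2]$. In the first case $a_l$ is optimal and yields $w$. In the second, $a_h$ and $a_l$ both yield $w$ and $a_x$ yields less. The consumers best respond in both cases. So $3/2$ is a complete-information equilibrium payoff.

\paragraph{Step 2.} Fix an equilibrium under $F=P^{a_x}$. At a given history, let $z$ be the log posterior odds of commitment, $U$ the continuation payoff, and $x\in[1/10,9/10]$ the normal type's probability of generating $y_h$. Write $z_h,z_l$ and $U_h,U_l$ for the corresponding quantities after the two signals. Then
\[
z_h=z+\log\frac{9}{10x}\in[z,z+\log9],\qquad z_l=z+\log\frac1{10(1-x)}\in[z-\log9,z].
\]
The consumer assigns $y_h$ probability $(0.9e^z+x)/(e^z+1)$. This exceeds $3/4$ whenever $z>z^*:=\log(13/3)$. Define the nondecreasing function
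\[
\psi(z):=\tfrac14\min\{z,z^*+\log9\}+20\cdot\mathbf 1\{z>z^*\},
\]
which is bounded above. I claim that at every history there are a number $g$ and a distribution $(\pi_h,\pi_l)$ such that
\begin{align}
U&\le(1-\delta)g+\delta(\pi_hU_h+\pi_lU_l),\label{eq:dual}\\
g&\le1.44+\pi_h\psi(z_h)+\pi_l\psi(z_l)-\psi(z).\label{eq:potential}
\end{align}
There are four cases.

\emph{Case 1: $z>z^*$.} The consumer plays $b_x$. Let $g\le-20$ be the firm's stage payoff, and let $\pi$ be its signal distribution, so that \eqref{eq:dual} is an equality. The function $\psi$ falls by at most $20+\frac14\log9<21$, which gives \eqref{eq:potential}.

\emph{Case 2: $z\le z^*$ and $a_x$ is played with positive probability.} Optimality of $a_x$ against $a_h$ requires $\delta(U_h-U_l)\ge5(1-\delta)$. Hence
\[
U\le(1-\delta)+\delta U_h-\tfrac1{10}\delta(U_h-U_l)\le\tfrac12(1-\delta)+\delta U_h .
\]
Take $g=1/2$ and $\pi_h=1$. Then \eqref{eq:potential} holds because $z_h\ge z$.

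\emph{Case 3: $z\le z^*$, and $a_h$ is played with positive probability but $a_x$ is not.} Optimality of $a_h$ against $a_l$ requires $\delta(U_h-U_l)\ge\frac53(1-\delta)$. Hence
\[
U\le2(1-\delta)+\delta U_h-\tfrac3{10}\delta(U_h-U_l)\le\tfrac32(1-\delta)+\delta U_h .
\]
Take $g=3/2$ and $\pi_h=1$. Here $x\le7/10$, so $z+\log(9/7)\le z_h\le z^*+\log9$. Thus $\psi(z_h)-\psi(z)\ge\frac14\log(9/7)>0.06$, which gives \eqref{eq:potential}.

\emph{Case 4: $z\le z^*$ and $a_l$ is played for sure.} Let $g$ be the stage payoff and $\pi=(1/10,9/10)$, so that \eqref{eq:dual} is an equality. Now $z_h=z+\log9$ and $z_l=z-\log9$, so
\[
\pi_h\psi(z_h)+\pi_l\psi(z_l)-\psi(z)=-\tfrac15\log9+2\cdot\mathbf 1\{z_h>z^*\},
\]
and $\frac15\log9<0.44$. If $b_h$ is not played, then $g\le1$. If it is played, then $g\le3$, and the consumer's optimality requires $e^z\ge3/5$. In that case $e^{z_h}\ge27/5>13/3$, so the indicator equals one. Either way \eqref{eq:potential} holds.

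\paragraph{Step 3.} Draw successive signals from the distributions $\pi$, and let $\psi_t$ be the expected value of $\psi$ at date $t$ under this auxiliary law. The log odds move by at most $\log9$ per period, so $|\psi_t|$ grows at most linearly. Iterating \eqref{eq:dual} and using \eqref{eq:potential} bounds the initial payoff by
\[
1.44+(1-\delta)\sum_{t\ge0}\delta^t(\psi_{t+1}-\psi_t)\le1.44+(1-\delta)(\sup\psi-\psi_0).
\]
The inequality is summation by parts. Letting $\delta\to1$ proves the claim under correct specification.

Finally, let $F=(1-\lambda)G+\lambda P^{a_x}$, with $G$ falsifiable and $\lambda\in(0,1)$, and fix $m$. After any history with $G_m(h_m)=0$, the log odds evolve as in Step 2. They start above a constant that does not depend on $\delta$ or on the equilibrium, so the continuation payoff is at most $1.44+o(1)$. After other histories it is at most $3$, and their probability tends to zero uniformly as $m\to\infty$. Hence $\limsup_{\delta\to1}\uW(\delta;F)\le1.44$. These processes are dense in every admissible space, and Lemma~\ref{lem:baire}, applied to $[-22,1.44]$, gives the generic claim. \qed

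\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Abreu, D., D. Pearce, and E. Stacchetti (1990). Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58, 1041--1063.

Aumann, R. J. and M. Maschler (1995). \emph{Repeated Games with Incomplete Information}. MIT Press.

Cripps, M. W., G. J. Mailath, and L. Samuelson (2004). Imperfect monitoring and impermanent reputations. \emph{Econometrica} 72, 407--432.

Ely, J., D. Fudenberg, and D. K. Levine (2008). When is reputation bad? \emph{Games and Economic Behavior} 63, 498--526.

Ely, J. and J. V\"alim\"aki (2003). Bad reputation. \emph{Quarterly Journal of Economics} 118, 785--814.

Fudenberg, D. and D. K. Levine (1989). Reputation and equilibrium selection in games with a patient player. \emph{Econometrica} 57, 759--778.

Fudenberg, D. and D. K. Levine (1992). Maintaining a reputation when strategies are imperfectly observed. \emph{Review of Economic Studies} 59, 561--579.

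Fudenberg, D. and D. K. Levine (1994). Efficiency and observability with long-run and short-run players. \emph{Journal of Economic Theory} 62, 103--135.

Gossner, O. (2011). Simple bounds on the value of a reputation. \emph{Econometrica} 79, 1627--1641.

Jackson, M. O. and H. F. Sonnenschein (2007). Overcoming incentive constraints by linking decisions. \emph{Econometrica} 75, 241--257.

Kakutani, S. (1948). On equivalence of infinite product measures. \emph{Annals of Mathematics} 49, 214--224.

Kalai, E. and E. Lehrer (1993). Rational learning leads to Nash equilibrium. \emph{Econometrica} 61, 1019--1045.

Miller, R. I. and C. W. Sanchirico (1997). Almost everybody disagrees almost all the time: The genericity of weakly-merging nowhere. Working paper, Columbia University.

Ornstein, D. S. (1973). An application of ergodic theory to probability theory. \emph{Annals of Probability} 1, 43--58.

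Radner, R. (1985). Repeated principal-agent games with discounting. \emph{Econometrica} 53, 1173--1198.

Sorin, S. (1999). Merging, reputation, and repeated games with incomplete information. \emph{Games and Economic Behavior} 29, 274--308.

Vong, A. (2026). The empirical content of reputation effects. arXiv preprint, version of October 5, 2026.

Weinstein, J. and M. Yildiz (2007). A structure theorem for rationalizability with application to robust predictions of refinements. \emph{Econometrica} 75, 365--400.

Weinstein, J. and M. Yildiz (2013). Robust predictions in infinite-horizon games: An unrefinable folk theorem. \emph{Review of Economic Studies} 80, 365--394.

Wolitzky, A. (2011). Indeterminacy of reputation effects in repeated games with contracts. \emph{Games and Economic Behavior} 73, 595--607.

\endgroup
\end{document}
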